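\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cX}{\mathcal X}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\sS}{\mathsf S}
\newcommand{\Sch}{\mathfrak S}
\newcommand{\Hc}{H_{\mathrm{curl}}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{An inverse problem for Maxwell's equations\\ with parameters below one derivative}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the recovery of an isotropic medium from electromagnetic Cauchy data at one frequency. For bounded parameters in $W^{s,2/s}$, $s>1/2$, we show that the data determine the product of the permeability and the complex permittivity. If one of the two factors is also in $H^1$, both are determined. In particular, uniqueness holds for bounded $H^1$ parameters, and the permittivity and conductivity may instead be H\"older continuous with any exponent above $1/2$. The boundary values of the parameters need not be known.
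\end{abstract}

\section{Introduction}
Let $\Omega\subset\R^3$ be a bounded Lipschitz domain and let $\omega>0$. In a medium with permeability $\mu$, permittivity $\varepsilon$ and conductivity $\sigma$, time-harmonic fields satisfy
\begin{equation}\label{ME}
\nabla\wedge E-i\omega\mu H=0,\qquad \nabla\wedge H+i\omega\gamma E=0,\qquad \gamma=\varepsilon+i\sigma/\omega .
\end{equation}
Write $\Hc(\Omega)$ for the square integrable fields with square integrable curl, and $\nu$ for the outer normal. Boundary measurements are described by the \emph{Cauchy data set}
\[
C(\mu,\gamma)=\big\{(\nu\wedge E,\nu\wedge H)|_{\partial\Omega}:\ (E,H)\in \Hc(\Omega)^2\text{ solves \eqref{ME}}\big\},
\]
which is defined at every frequency, resonant or not. We ask how rough the parameters can be while still being determined by this set. Below, $W^{s,p}$ is the Sobolev--Slobodeckij space.

\begin{theorem}\label{main}
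Let $1/2<s<1$. For $j=1,2$, let $\mu_j,\varepsilon_j,\sigma_j\in W^{s,2/s}(\Omega)\cap L^\infty(\Omega)$ be real, with $\mu_j,\varepsilon_j\ge c_o>0$ and $\sigma_j\ge0$. Suppose that $C(\mu_1,\gamma_1)=C(\mu_2,\gamma_2)$.
\begin{enumerate}
\item[(a)] Then $\mu_1\gamma_1=\mu_2\gamma_2$ almost everywhere.
\item[(b)] If moreover $\mu_1,\mu_2\in H^1(\Omega)$, or $\gamma_1,\gamma_2\in H^1(\Omega)$, then $\mu_1=\mu_2$, $\varepsilon_1=\varepsilon_2$ and $\sigma_1=\sigma_2$ almost everywhere.
\end{enumerate}
\end{theorem}

The class in the theorem contains $C^{0,t}(\overline\Omega)$ for $t>s$. By the Gagliardo--Nirenberg inequality \cite{BM} it also contains $H^1\cap L^\infty$. This gives the following special cases.

\begin{corollary}
Under the same positivity assumptions, the Cauchy data set determines $(\mu,\varepsilon,\sigma)$ within each of these classes:
\begin{enumerate}
\item[(i)] $\mu,\varepsilon,\sigma\in H^1(\Omega)\cap L^\infty(\Omega)$;
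\item[(ii)] $\varepsilon,\sigma\in C^{0,t}(\overline\Omega)$ with $t>1/2$, and $\mu\in H^1(\Omega)\cap L^\infty(\Omega)$;
\item[(iii)] $\mu,\varepsilon,\sigma\in C^{0,t}(\overline\Omega)$ with $t>1/2$, and $\mu$ known.
\end{enumerate}
\end{corollary}

The problem was posed in \cite{SIC} and solved for smooth parameters in \cite{OPS,OS}. Caro and Zhou \cite{CZ} treated $C^1$ parameters. Pichler \cite{P} treated Lipschitz parameters that agree on $\partial\Omega$, and boundary determination at that regularity is the subject of \cite{CLLZ}. To our knowledge, Lipschitz continuity is the weakest assumption under which uniqueness in a Sobolev or H\"older class was known.

More is known about Calder\'on's problem for the conductivity equation. In three dimensions, the complex geometrical optics (CGO) method of \cite{SU} was extended to $C^1$ conductivities in \cite{HT}, to Lipschitz conductivities in \cite{CR}, and to $W^{1,3}$ in \cite{H}. Recently Chen, Jiang, Liu and Tao \cite{CJLT1} introduced superpositions of CGO solutions subject to finitely many linear constraints. With this method M.~Liu \cite{L} obtained uniqueness for H\"older exponents above $0.8146\ldots$. The preprint \cite{CJLT2} obtains it for exponents above $\sqrt3-1$, announces $11/16$ in three dimensions, and also covers $H^1\cap L^\infty$. Uniqueness fails for bounded measurable conductivities \cite{OAI}, and in $W^{s,p}$ when $sp<1/2$ \cite{CJLT2}.

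Our proof borrows several ideas. The augmented $8\times8$ system comes from \cite{OS}, and the function spaces from \cite{HT}. We smooth the parameters before rescaling the fields, as in \cite{PPU,L,CJLT2}. From \cite{CJLT1,L,CJLT2} we take the constrained superpositions, the Hilbert--Schmidt averages over directions and radii, and the recovery of a function from traces. We prove all the estimates of this kind that we need.

The main new point is to pair CGO solutions of \emph{different} polarizations. The proofs in \cite{CZ,P} pair equal polarizations. They arrive at a coupled second order system for $\mu$ and $\gamma$, which is then handled by unique continuation. The mixed pairing yields $(\mu\gamma)^{1/2}$ directly, and unique continuation is no longer needed. It is also less sensitive to roughness. Heuristically, an oscillation of size $T^{-s}$ at the CGO frequency $T$ contributes $T^{2-2s}$ to an equal pairing, but only $T^{1-2s}$ to a mixed one. We realize this gain for all $s>1/2$ through estimates in the Schatten class of order $2/s<4$. At this regularity the mixed pairing has no counterpart for the conductivity equation.

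Two questions remain. We do not prove part (b) without the $H^1$ assumption on one factor, and we do not show that the exponent $1/2$ is sharp.

Section \ref{sec:bdry} determines the boundary values and extends the parameters. Sections \ref{sec:aux} and \ref{sec:int} introduce the auxiliary system and the integral formula. The estimates are proved in Section \ref{sec:est} and used in Section \ref{sec:cgo} to construct CGO solutions. Section \ref{sec:uniq} completes the proof.

\section{Determination at the boundary}\label{sec:bdry}
Dot products and the brackets $\langle\cdot,\cdot\rangle$ are bilinear. We put
\[
p=2/s\in(2,4),\qquad \delta=s-\tfrac12\in(0,\tfrac12).
\]
Apart from their regularity, we use only that $\mu_j$ and $\gamma_j$ take values in a compact subset of $\{\re z>0,\ \im z\ge0\}$. The substitution $(E,H)\mapsto(H,-E)$ therefore lets us exchange the roles of $\mu$ and $\gamma$.

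If $(E_j,H_j)$ solves \eqref{ME} in the $j$th medium, then
\begin{equation}\label{div}
\nabla\cdot(E_1\wedge H_2-E_2\wedge H_1)=i\omega\big[(\mu_1-\mu_2)H_1\cdot H_2-(\gamma_1-\gamma_2)E_1\cdot E_2\big].
\end{equation}
The integral of the left side over $\Omega$ depends only on the Cauchy data. We may thus replace $(E_1,H_1)$ in it by a solution for the second medium, and we find
\begin{equation}\label{ales}
\int_\Omega(\gamma_1-\gamma_2)E_1\cdot E_2-(\mu_1-\mu_2)H_1\cdot H_2\,dx=0 .
\end{equation}

We use three standard facts about $W^{s,p}(\Omega)$ with $sp>1$, which also hold for $H^1(\Omega)$; see \cite[Sections 1.4--1.5]{G} and \cite[Chapter 6]{AH}. Its elements extend to $\R^3$ in the same class. Almost every point of $\partial\Omega$ is a Lebesgue point of the extension, with value equal to the trace. Elements with zero trace may be extended by zero.

The next proof adapts the singular solution arguments of \cite{A,B}.

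\begin{lemma}
We have $\gamma_1=\gamma_2$ and $\mu_1=\mu_2$ almost everywhere on $\partial\Omega$.
\end{lemma}
\begin{proof}
Let $H_{\mathrm{curl},0}$ consist of the fields in $\Hc(\Omega)$ with zero tangential trace. Define $\mathcal A_j:\Hc(\Omega)\to H_{\mathrm{curl},0}^*$ by
\[
\langle\mathcal A_jE,G\rangle=\int_\Omega\mu_j^{-1}(\nabla\wedge E)\cdot(\nabla\wedge G)-\omega^2\gamma_jE\cdot G .
\]
Its kernel consists of the electric fields of solutions to \eqref{ME}. Decompose $G\in H_{\mathrm{curl},0}$ as $G_0+\nabla q$, with $q\in H^1_0(\Omega)$ and $\nabla\cdot G_0=0$. The map $G\mapsto G_0$ is compact into $L^2$ \cite{W}, and
\[
\re\langle\mathcal A_jG,\overline{G_0-\nabla q}\rangle\ge c\|G\|_{\Hc}^2-C\|G_0\|_{L^2}^2 .
\]
So the restriction of $\mathcal A_j$ to $H_{\mathrm{curl},0}$ is Fredholm. Hence $\mathcal A_j$ has closed range, and
\begin{equation}\label{dist}
\operatorname{dist}_{\Hc}(E,\ker\mathcal A_j)\lesssim\|\mathcal A_jE\|.
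\end{equation}

Let $x_0\in\partial\Omega$ be a Lebesgue point of $\gamma_1$ and $\gamma_2$. For small $r$ choose $x_r$ with $|x_r-x_0|=r$ and $\operatorname{dist}(x_r,\Omega)\gtrsim r$. In $\Omega$ put
\[
W_r=r^{3/2}\,\nabla\wedge\big(|x-x_r|^{-1}(1,0,0)\big),\qquad V_r=\nabla\wedge W_r=r^{3/2}\,\nabla\partial_1|x-x_r|^{-1}.
\]
The field $V_r$ is real and curl free, and $|V_r|\sim r^{3/2}(r+|x-x_0|)^{-3}$. Thus, in $L^2(\Omega)$,
\[
\|V_r\|\sim1,\qquad \|W_r\|\lesssim r,\qquad \|(\gamma_j-\gamma_j(x_0))V_r\|\to0 .
\]
Since $\int V_r\cdot G=\int W_r\cdot\nabla\wedge G$ for $G\in H_{\mathrm{curl},0}$, we get $\|\mathcal A_jV_r\|\to0$. By \eqref{dist}, each medium has solutions with $E_j=V_r+o(1)$ and $H_j=o(1)$ in $L^2$. Now \eqref{ales} gives $\gamma_1(x_0)=\gamma_2(x_0)$. The claim for $\mu$ follows by symmetry.
\end{proof}

Put $a_j=\frac12\log\gamma_j$ and $b_j=\frac12\log\mu_j$. Their values lie in a rectangle
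\[
\mathcal K=\{|\re z|\le C,\ 0\le\im z\le\pi/4-c\},\qquad c>0 .
\]
Extend $a_1$ to $\R^3$, compose with the nearest point projection onto $\mathcal K$, and multiply by a cutoff with values in $[0,1]$ that equals one near $\overline\Omega$. Set $a_2=a_1$ outside $\Omega$, and treat $b_1,b_2$ in the same way. By the lemma, $a_j$ and $b_j$ are now compactly supported $\mathcal K$-valued functions in $W^{s,p}(\R^3)$, and the two media agree outside $\Omega$. If $\gamma_1,\gamma_2\in H^1(\Omega)$, we use an $H^1$ extension, so that $a_j\in H^1(\R^3)$ as well.

Fix a ball $B$ containing $\overline\Omega$ and the unit neighborhoods of these supports. Fix also $\chi\in C_c^\infty(\R^3)$ equal to one near $\overline B$. By \eqref{div} and \eqref{ales}, solutions in $\R^3$ satisfy
\begin{equation}\label{flux}
\int\nabla\chi\cdot(E_1\wedge H_2-E_2\wedge H_1)\,dx=0 .
\end{equation}

\section{An auxiliary elliptic system}\label{sec:aux}
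We drop the index $j$. Let $\varphi\ge0$ be a smooth radial function of integral one, supported in the unit ball. For large $T$, let $a_T$ and $b_T$ be the convolutions of $a$ and $b$ with $T^3\varphi(T\cdot)$, and set
\begin{gather*}
\alpha=\nabla a_T,\qquad\beta=\nabla b_T,\qquad\kappa=\omega e^{a_T+b_T},\qquad\vartheta=\kappa^2-\omega^2,\\
\eta=e^{2(a-a_T)}-1,\qquad\tilde\eta=e^{2(b-b_T)}-1 .
\end{gather*}
All of these except $\kappa$ are supported in $\overline B$. Since $\mathcal K$ is convex, $a_T$ and $b_T$ take values in $\mathcal K$. Therefore
\begin{equation}\label{ell}
|\eta|+|\tilde\eta|\le C,\qquad \re(1+\eta)\ge c,\qquad\re(1+\tilde\eta)\ge c
\end{equation}
uniformly in $T$.

We write $8$-vectors as $X=(\phi,e,h,\psi)$, $Y=(f,u,v,g)$ and $Z=(f',u',v',g')$, with scalar first and last entries. Define
\[
\cL X=\begin{pmatrix}(\nabla+\alpha)\cdot((1+\eta)e)+i\kappa\phi\\
(\nabla+\beta)\phi+(\nabla-\beta)\wedge h+i\kappa(1+\eta)e\\
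(\nabla+\alpha)\psi-(\nabla-\alpha)\wedge e+i\kappa(1+\tilde\eta)h\\
(\nabla+\beta)\cdot((1+\tilde\eta)h)+i\kappa\psi\end{pmatrix},\quad
\cL'Y=\begin{pmatrix}(\nabla-\beta)\cdot u-i\kappa f\\
(\nabla-\alpha)f+(\nabla+\alpha)\wedge v-i\kappa u\\
(\nabla-\beta)g-(\nabla+\beta)\wedge u-i\kappa v\\
(\nabla-\alpha)\cdot v-i\kappa g\end{pmatrix}.
\]
Put $q_\alpha=\alpha\cdot\alpha+\nabla\cdot\alpha$ and $M_\alpha=(\alpha\cdot\alpha-\nabla\cdot\alpha)I+2\nabla\alpha$, and likewise for $\beta$. Since $\alpha$ is a gradient, the operators $\nabla\pm\alpha$ obey the rules $\operatorname{div}\operatorname{curl}=0$ and $\operatorname{curl}\operatorname{grad}=0$, and
\begin{gather*}
(\nabla+\alpha)\cdot(\nabla-\alpha)f=\Delta f-q_\alpha f,\\
(\nabla+\alpha)\big((\nabla-\alpha)\cdot v\big)-(\nabla-\alpha)\wedge\big((\nabla+\alpha)\wedge v\big)=\Delta v-M_\alpha v .
\end{gather*}
Using these identities, their analogues for $\beta$, and $\nabla\kappa=\kappa(\alpha+\beta)$, we obtain
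\[
-\cL\cL'Y=-(\Delta+\omega^2)Y+\Phi Y\qquad\text{for }Y\in H^1_{\rm loc}.
\]
Here $\langle\Phi Y,Z\rangle=\Phi(Y,Z)=\Phi^d(Y,Z)+\Phi^c(Y,Z)$, where
\begin{align}
\Phi^d(Y,Z)={}&\int(q_\alpha-\vartheta)ff'+(M_\alpha-\vartheta-\kappa^2\tilde\eta)v\cdot v'+\eta\,e_0\cdot(\nabla-\alpha)f'\notag\\
&+\int(q_\beta-\vartheta)gg'+(M_\beta-\vartheta-\kappa^2\eta)u\cdot u'+\tilde\eta\,h_0\cdot(\nabla-\beta)g',\label{Phid}\\
\Phi^c(Y,Z)={}&2i\int\nabla\kappa\cdot(fu'+f'u+gv'+g'v)\notag\\
&-i\int\kappa\eta\,\big(e_0\cdot u'+u\cdot(\nabla-\alpha)f'\big)-i\int\kappa\tilde\eta\,\big(h_0\cdot v'+v\cdot(\nabla-\beta)g'\big),\label{Phic}
\end{align}
and
\[
e_0=(\nabla-\alpha)f+(\nabla+\alpha)\wedge v,\qquad h_0=(\nabla-\beta)g-(\nabla+\beta)\wedge u .
\]
Call $(f,v)$ the \emph{even} and $(u,g)$ the \emph{odd} components. The form $\Phi^d$ couples only components of equal parity. The form $\Phi^c$ couples only components of opposite parity, and it contains one derivative less.

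\begin{proposition}\label{maxw}
Let $Y\in H^1_{\rm loc}$ solve $\cL\cL'Y=0$, and let $(\phi,e,h,\psi)=\cL'Y$. Then
\begin{equation}\label{scalar}
(\Delta+\omega^2)\phi=(\beta\cdot\beta-\nabla\cdot\beta-\vartheta)\phi,\qquad(\Delta+\omega^2)\psi=(\alpha\cdot\alpha-\nabla\cdot\alpha-\vartheta)\psi .
\end{equation}
If $\phi=\psi=0$, then $E=e^{-a_T}e$ and $H=e^{-b_T}h$ are locally in $\Hc$ and solve \eqref{ME} with the original, unsmoothed parameters.
\end{proposition}
\begin{proof}
Apply $(\nabla-\beta)\cdot$ to the second row of $\cL X=0$ and subtract $i\kappa$ times the first row. Because $(\nabla-\beta)\cdot(\kappa V)=\kappa(\nabla+\alpha)\cdot V$ for any field $V$, the terms containing $e$ cancel. This gives the equation for $\phi$. The one for $\psi$ follows in the same way from the last two rows. When $\phi=\psi=0$, the middle rows are
\[
e^{b_T}(\nabla\wedge H+i\omega\gamma E)=0,\qquad -e^{a_T}(\nabla\wedge E-i\omega\mu H)=0 .\qedhere
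\]
\end{proof}

Outside $\overline B$ the two operators reduce to $\cL_0=D+i\omega$ and $\cL_0'=D-i\omega$, where $D$ is their common principal part. The matrix $\sS=\operatorname{diag}(-1,I_3,-I_3,1)$ anticommutes with $D$, and $D^t=-D$. Hence
\begin{equation}\label{alg}
\cL_0\cL_0'=\Delta+\omega^2,\qquad\cL_0^t=-\cL_0',\qquad\sS\cL_0=-\cL_0'\sS,\qquad(\sS\cL_0')^t=\sS\cL_0' .
\end{equation}

\section{Integral formula}\label{sec:int}
For $\theta\in S^2$ and $\rho\in[T,2T]$, put $\tau=(\rho^2-\omega^2)^{1/2}$ and $n=\tau\theta$. The operator $-e^{-n\cdot x}(\Delta+\omega^2)e^{n\cdot x}$ has symbol
\[
P_n(\xi)=|\xi|^2-\rho^2-2in\cdot\xi ,
\]
which vanishes on the circle $\Sigma=\{\xi\perp\theta,\ |\xi|=\rho\}$. We use the same notation for a symbol and its Fourier multiplier.

The function $1/P_n$ is locally integrable. Hence $G_n=e^{n\cdot x}P_n^{-1}e^{-n\cdot x}$ is convolution with a fundamental solution of $-(\Delta+\omega^2)$, and $G_n^t=G_{-n}$.

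Let $\varsigma$ be the uniform probability measure on $\Sigma$. For $c\in L^2(\varsigma)$, set
\[
\cE c(x)=\int e^{ix\cdot\xi}c(\xi)\,d\varsigma(\xi),\qquad f=e^{n\cdot x}\cE c,\qquad U=i\omega\tau^{-2}nf,\qquad W=\tau^{-2}n\wedge\nabla f .
\]
Then $(\Delta+\omega^2)f=0$, $\nabla\cdot U=i\omega f$ and $\nabla\wedge U=-i\omega W$. The incident and test fields of \emph{electric} and \emph{magnetic} type are
\[
Y^e=(f,U,0,0),\quad Z^e=(f,U,W,0),\qquad Y^m=(0,0,U,f),\quad Z^m=(0,-W,U,f).
\]
The first and last components of $\cL_0'Y^e$ and $\cL_0'Y^m$ vanish, and
\begin{equation}\label{gauge}
\sS\cL_0'Y^e=-i\omega Z^e+\cL_0(f,0,0,0),\qquad\sS\cL_0'Y^m=i\omega Z^m-\cL_0(0,0,0,f).
\end{equation}

We call $Y\in H^1_{\rm loc}$ a \emph{CGO solution with data $(n,c)$} if
\[
Y=Y^0-G_n\Phi Y,\qquad Y^0\in\{Y^e,Y^m\},
\]
and the first and last components of $\cL'Y$ vanish. Its type is that of $Y^0$.

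From now on, $f_1,W_1,Z_1^e$ are built from $(n,c_1)$, while $f_2,W_2,Z_2^e,Z_2^m$ are built from $(-n,c_2)$.

\begin{proposition}\label{intform}
Let $Y_1$ be an electric CGO solution for the first medium with data $(n,c_1)$. Let $Y_2$ be a CGO solution for the second medium with data $(-n,c_2)$. Then
\begin{align}
\Phi_1(Y_1,Z_2^m)&=-\Phi_2(Y_2,Z_1^e)&&\text{if $Y_2$ is magnetic},\label{em}\\
\Phi_1(Y_1,Z_2^e)&=\Phi_2(Y_2,Z_1^e)&&\text{if $Y_2$ is electric}.\label{ee}
\end{align}
\end{proposition}
\begin{proof}
Put $F_j=\Phi_jY_j$, $X_j=\cL_0'Y_j$ and $X_j^0=\cL_0'Y_j^0$. Then $\cL_0X_j=F_j$. Outside $\overline B$ we have $X_j=(0,E_j,H_j,0)$, with the Maxwell fields of Proposition \ref{maxw}. Hence the left side of \eqref{flux} equals
\[
I=\langle[D,\chi]X_1,\sS X_2\rangle,
\]
and so $I=0$.

We compute $I$ for arbitrary sources $F_j$ supported near $\overline B$, with $X_1=X_1^0-\cL_0'G_nF_1$ and $X_2=X_2^0-\cL_0'G_{-n}F_2$. If the sources are smooth, \eqref{alg} gives
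\[
I=\langle\cL_0(\chi X_1)-F_1,\sS X_2\rangle=\langle F_2,\sS X_1\rangle-\langle F_1,\sS X_2\rangle .
\]
The two terms containing both sources cancel, because $\sS\cL_0'$ is symmetric and $G_n^t=G_{-n}$. Therefore
\[
I=\langle F_2,\sS X_1^0\rangle-\langle F_1,\sS X_2^0\rangle .
\]
By mollification this also holds for our sources.

It remains to insert \eqref{gauge}. The first and last components of $\cL_0'F_j=(\Delta+\omega^2)X_j$ are obtained by applying $\Delta+\omega^2$ to compactly supported functions. They therefore annihilate $f_1$ and $f_2$, so the terms with $\cL_0$ in \eqref{gauge} do not contribute.
\end{proof}

\section{A priori estimates}\label{sec:est}
Implicit constants are independent of $T,\theta,\rho$. The weight $m=1+|P_n|/T$ is even, and it is unchanged when $n$ is replaced by $-n$. From the formula for $P_n$,
\begin{equation}\label{weight}
|P_n(\xi)|\gtrsim T\operatorname{dist}(\xi,\Sigma),\qquad|\xi|^2\lesssim T^2m(\xi),\qquad m(\xi+z)\lesssim(1+|z|)^2m(\xi).
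\end{equation}
For $j=0,1$, let $\cX_j$ be the Hilbert space with norm $\|y\|_{\cX_j}=T^{1/2}\|m^{1/2+j}y\|_{L^2}$. Define
\[
A=A_0+|P_n|^{-1/2}\mathbf 1_{\{|P_n|>T\}},\qquad A_0=\chi\,|P_n|^{-1/2}\mathbf 1_{\{|P_n|\le T\}}.
\]
Note that $Aw=|P_n|^{-1/2}w$ near $\overline B$.

\begin{lemma}\label{loc}
The maps $\chi\cE:L^2(\varsigma)\to\cX_1$, $A_0:L^2\to\cX_1$ and $A:L^2\to\cX_0$ are uniformly bounded.
\end{lemma}
\begin{proof}
Let $\ell$ be a measure on $\{m\le2\}$ that gives mass $O(1)$ to every unit ball. The Fourier transform of $\chi\int e^{ix\cdot\xi}c\,d\ell$ is $\hat\chi*(c\ell)$. By \eqref{weight} and Schur's test, this function has $\cX_1$ norm $O(T^{1/2}\|c\|_{L^2(\ell)})$. Take $\ell=T\varsigma$ for the first claim, and $d\ell=T|P_n|^{-1}\mathbf 1_{\{|P_n|\le T\}}d\xi$ for the second. The third claim follows from the second.
\end{proof}

Now let $(\theta,\rho)$ be uniformly distributed on $S^2\times[T,2T]$, and write $\mathbb E$ for the mean. Let $\xi,\xi'$ be independent uniform points of $\Sigma$. Then $|\xi+\xi'|/2\rho$ has density $2/(\pi\sqrt{1-u^2})$ on $(0,1)$. By rotation invariance, $z=\xi+\xi'$ has density
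\begin{equation}\label{dens}
\Theta_T(z)=\frac1{2\pi^2T|z|^2}\int_T^{2T}\frac{\mathbf 1_{\{2\rho>|z|\}}\,d\rho}{\sqrt{4\rho^2-|z|^2}}\lesssim\frac1{T|z|^2},
\qquad\lim_{T\to\infty}T\Theta_T(z)=\frac{\log2}{4\pi^2|z|^2}.
\end{equation}
This computation is taken from \cite[Lemma 2.10]{CJLT2}.

Our estimates will hold after a few dimensions have been discarded. Let $K$ be a family of linear maps depending on $(T,\theta,\rho)$, possibly defined only on subspaces. A bilinear form is regarded as a map of its first argument. For $t=t(T)>0$ we use the following notation.
\begin{itemize}
\item $K=O_*(t)$ means that for each $\epsilon>0$ there is a $C$ with this property: for all large $T$, outside a set of parameters of probability at most $\epsilon$, the map $K$ is defined and has norm at most $Ct$ on a closed subspace of codimension at most $\epsilon T$.
\item $K=o_*(t)$ means that one can always take $C=\epsilon$.
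\end{itemize}
Codimensions are subadditive under intersections and do not increase under preimages. So these symbols obey the usual rules for sums and compositions, for instance $O_*(t)\,o_*(t')=o_*(tt')$.

Let $\Sch_q$ be the Schatten class of order $q$, and put
\[
\|K\|_{(q)}=\big(T^{-1}\,\mathbb E\|K\|_{\Sch_q}^q\big)^{1/q}.
\]
Apply Chebyshev's inequality to the parameters and then to the singular values. This shows that $\|K\|_{(q)}=O(t)$ implies $K=O_*(t)$, and that $\|K\|_{(q)}=o(t)$ implies $K=o_*(t)$.

Let $M\ge8$ be a constant, to be fixed in Section \ref{sec:cgo}. Let $\Pi$ be the Fourier projection onto $|\xi|\le MT$, and let $\Pi'=1-\Pi$. The symbols $\cD,\cD'$ stand for the identity or for one of the operators $T^{-1}(\partial_k\pm n_k)$. These operators are uniformly bounded on the range of $\Pi$. With constants independent of $M$,
\begin{equation}\label{high}
\|\cD y\|_{L^2}\lesssim\frac{\|y\|_{\cX_0}}{T^{1/2}},\qquad\|\cD\Pi'y\|_{L^2}\lesssim\frac{\|y\|_{\cX_j}}{T^{1+j}},\qquad\|\Pi'y\|_{L^2}\lesssim\frac{\|y\|_{\cX_0}}{MT}.
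\end{equation}

In the next two lemmas we also allow $s=1$, that is, $p=2$ and $\delta=1/2$. Let $F=\sum_{\lambda\ge1}F_\lambda$ be an inhomogeneous Littlewood--Paley decomposition. Put $[F]=\sum_{\lambda\le8MT}\lambda^{1-s}\|F_\lambda\|_{L^p}$ if $s<1$, and $[F]=\|F\|_{L^2}$ if $s=1$. In both cases $[F]\lesssim T^{1-s}\|F\|_{L^p}$.

\begin{lemma}\label{schatten}
Let $i,j\in\{0,1\}$.
\begin{enumerate}
\item[(i)] The map $y\mapsto F\,\Pi y$ from $\cX_i$ to $L^2$ has $\|\cdot\|_{(p)}\lesssim T^{-1/2+\delta(1-i)}\|F\|_{L^p}$.
\item[(ii)] The form $\langle\partial_kF,\Pi y\,\Pi z\rangle$ on $\cX_i\times\cX_j$ has $\|\cdot\|_{(p)}\lesssim T^{-1+\delta(2-i-j)}[F]$.
\end{enumerate}
\end{lemma}
\begin{proof}
For dyadic $1\le N\lesssim T$, let $\Gamma_N=\{N\le m<2N,\ |\xi|\le MT\}$, and let $\Pi_N$ be the corresponding Fourier projection. By \eqref{weight}, $\Gamma_N$ lies within distance $CN$ of $\Sigma$. If $k_N$ is the normalized indicator of the ball $B(0,2CN)$, it follows that
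\begin{equation}\label{tube}
\mathbf 1_{\Gamma_N}\lesssim TN^2\,\varsigma*k_N,\qquad|\Gamma_N|\lesssim TN^2 .
\end{equation}

The Kato--Seiler--Simon inequality \cite[Theorem 4.1]{S} states that, for $p\ge2$, the product of multiplication by $F$ and a Fourier multiplier $w$ has $\Sch_p$ norm at most $C\|F\|_{L^p}\|w\|_{L^p}$. Take $w=T^{-1/2}m^{-1/2-i}\mathbf 1_{\{|\xi|\le MT\}}$. Since $2-p/2=p\delta$, we have
\[
\|w\|_{L^p}^p\lesssim T^{1-p/2}\sum_NN^{p(\delta-i)}\lesssim T^{1-p/2+p\delta(1-i)},
\]
which proves (i).

For (ii), note that $|z|^{-2}*k_N\lesssim|z|^{-2}$. So \eqref{dens} and \eqref{tube} give
\[
\mathbb E\,(\mathbf 1_{\Gamma_N}*\mathbf 1_{\Gamma_{N'}})(z)\lesssim T(NN')^2|z|^{-2}.
\]
The squared Hilbert--Schmidt norm of $\Pi_{N'}(\partial_kF)\Pi_N$ is a constant multiple of the integral of $|z_k\hat F(z)|^2$ against $\mathbf 1_{\Gamma_N}*\mathbf 1_{\Gamma_{N'}}$. Hence
\[
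\|\Pi_{N'}(\partial_kF)\Pi_N\|_{(2)}\lesssim NN'\|F\|_{L^2}.
\]
Let $S_\lambda$ be a smooth cutoff to frequencies $O(\lambda)$ with $S_\lambda F_\lambda=F_\lambda$. The operator norm of $\Pi_{N'}(\partial_kS_\lambda F)\Pi_N$ is $O(\lambda\|F\|_{L^\infty})$. Complex interpolation between these two bounds yields
\[
\|\Pi_{N'}(\partial_kF_\lambda)\Pi_N\|_{(p)}\lesssim(NN')^s\lambda^{1-s}\|F_\lambda\|_{L^p}.
\]
Frequencies $\lambda>8MT$ do not contribute. Thus, for every $s\in(1/2,1]$, the $(N,N')$ block of the form on $\cX_i\times\cX_j$ has
\[
\|\cdot\|_{(p)}\lesssim T^{-1}N^{\delta-i}N'^{\,\delta-j}[F].
\]
Summing over $N$ and $N'$, with $0<\delta<1$, proves (ii).
\end{proof}

Let $\cN_s$ be the set of families $F=F_T$, independent of $(\theta,\rho)$, such that
\[
\|F\|_{L^\infty}\lesssim1,\quad F=T^{-1}\nabla\cdot V+F',\quad\|F\|_{L^p}+\|V\|_{L^p}=o(T^{-s}),\quad\|F'\|_{L^{p/2}}=o(T^{-2s}).
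\]
In particular, a uniformly bounded family with $\|F\|_{L^{p/2}}=o(T^{-2s})$ lies in $\cN_s$.

\begin{lemma}\label{class}
Let $F\in\cN_s$, and put $\mathfrak b(y,z)=T^2\int F\,\cD y\,\cD'z$ and $\mathfrak b_\infty(y,z)=\mathfrak b(\Pi'y,\Pi'z)$. On $\cX_i\times\cX_j$,
\[
\mathfrak b-\mathfrak b_\infty=o_*(T^{-\delta(i+j)}),\qquad\|\mathfrak b_\infty\|\lesssim T^{-i-j}.
\]
\end{lemma}
\begin{proof}
The second bound follows from \eqref{high}. In $\mathfrak b(\Pi y,\Pi z)$, estimate $T^{-1}\nabla\cdot V$ by Lemma \ref{schatten}(ii). Factor $F'$ into two functions of modulus $|F'|^{1/2}$, and use Lemma \ref{schatten}(i) with H\"older's inequality for Schatten norms. In the norms $\|\cdot\|_{(p)}$ and $\|\cdot\|_{(p/2)}$ respectively, both contributions are
\[
T^{1+\delta(2-i-j)}\,o(T^{-2s})=o(T^{-\delta(i+j)}).
\]
By Lemma \ref{schatten}(i) and \eqref{high}, the form $\mathfrak b(\Pi y,\Pi'z)$ has $\|\cdot\|_{(p)}$ norm at most
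\[
T^2\cdot T^{-1/2+\delta(1-i)}\,o(T^{-s})\cdot T^{-1-j}=o(T^{-\delta i-j}).
\]
The remaining block is symmetric to this one.
\end{proof}

We return to $s<1$. We regard $\Phi$ as a form in the conjugated variables $y=e^{-n\cdot x}Y$ and $z=e^{n\cdot x}Z$, and we put $\Phi^d_\infty(y,z)=\Phi^d(\Pi'y,\Pi'z)$.

\begin{proposition}\label{est}
The following hold on $\cX_i\times\cX_j$.
\begin{enumerate}
\item[(i)] $\Phi^d-\Phi^d_\infty=o_*(T^{-\delta(i+j)})$. If $i+j\ge1$, then also $\Phi^d=o_*(T^{-\delta(i+j)})$.
\item[(ii)] $\Phi^c=O_*(T^{-1+\delta(2-i-j)})$. If $i=j=1$, the last two integrals in \eqref{Phic} are $o_*(T^{-1})$.
\item[(iii)] If $a\in H^1$ and $i+j=1$, the first integral in \eqref{Phid} is $o_*(T^{-1/2})$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $r=a-a_T$. By Newton's theorem, the Dirac mass minus $\varphi$ is the divergence of an odd, integrable, compactly supported vector field. Hence $r=T^{-1}\nabla\cdot V$, where $V$ is the convolution of $a$ with the $L^1$-normalized dilate of this field.

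Each of $r$, $V$, $T^{-1}\nabla a_T$ and $T^{-2}\nabla^2a_T$ is the convolution of $a$ with a measure of mean zero and bounded mass, supported in $B(0,1/T)$. Since $a$ is bounded and $\|a(\cdot+x)-a\|_{L^p}=o(|x|^s)$, these four functions are $O(1)$ in $L^\infty$ and $o(T^{-s})$ in $L^p$. The same holds for $b$. Moreover $\eta=2r+O(|r|^2)$, and
\[
\kappa r=T^{-1}\nabla\cdot(\kappa V)-T^{-1}\nabla\kappa\cdot V .
\]
It follows that the entries of
\[
\frac{\nabla\alpha}{T^2},\quad\frac{\alpha\otimes\alpha}{T^2},\quad\frac{\vartheta}{T^2},\quad\frac{\kappa^2\eta}{T^2},\quad\eta,\quad\frac{\eta\alpha}T,\quad\frac{\eta\,\alpha\otimes\alpha}{T^2},\quad\kappa\eta,\quad\frac{\kappa\eta\alpha}T
\]
belong to $\cN_s$, as do their analogues for $b$. So $\Phi^d$ is a finite sum of forms as in Lemma \ref{class}. The last two integrals in \eqref{Phic} are $T^{-1}$ times such a sum. This proves (i), and it proves (ii) except for the term with $\nabla\kappa$.

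For that term, note that $\|\kappa(\cdot+x)-\kappa\|_{L^p}\lesssim|x|^s$ uniformly in $T$. Hence
\[
[\kappa-\omega]\lesssim\sum_\lambda\lambda^{1-2s}\lesssim1,
\]
and Lemma \ref{schatten}(ii) bounds the block with $\Pi$ in both arguments. For the other blocks we use $\|\nabla\kappa\|_{L^p}\lesssim T^{1-s}$ and $\|\nabla\kappa\|_{L^\infty}\lesssim T$. By Lemma \ref{schatten}(i) and \eqref{high}, they are $O_*(T^{-1})$.

For (iii), write $a=a'+a''$, where $a'$ is the mollification of $a$ at frequency $T^{1/8}$. Then $\|\nabla^ka'\|_{L^\infty}\lesssim T^{k/8}$, while $a''$ is uniformly bounded and tends to zero in $H^1$. Split $T^{-2}\nabla\alpha$, $T^{-2}\alpha\otimes\alpha$ and $r$ accordingly. The parts involving only $a'$ are $O(T^{-7/4})$ in $L^\infty$; for $r$ this uses that $\varphi$ is even. The other parts lie in $\cN_1$.

In particular $\|r\|_{L^2}=o(T^{-1})$. Therefore $\eta-2r$, $\eta\alpha/T$ and $\eta\,\alpha\otimes\alpha/T^2$ are bounded and $o(T^{-2})$ in $L^1$, so they also lie in $\cN_1$. The coefficients $\vartheta/T^2$ and $\kappa^2\tilde\eta/T^2$ are $O(T^{-2})$ in $L^\infty$.

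Lemma \ref{class} with $s=1$ handles the coefficients in $\cN_1$. By \eqref{high}, a coefficient of size $O(T^{-7/4})$ gives a form of norm $O(T^{-3/4})$.
\end{proof}

\section{Construction of CGO solutions}\label{sec:cgo}
Fix a type of incident field $Y^0$. The subscript $+$ denotes the components with the parity of the entry $f$ in $Y^0$, so it means even for $Y^e$ and odd for $Y^m$. The subscript $-$ denotes the other components. By Lemma \ref{loc}, $y^0=\chi e^{-n\cdot x}Y^0$ satisfies
\begin{equation}\label{inc}
\|y_+^0\|_{\cX_1}\lesssim\|c\|,\qquad\|y_-^0\|_{\cX_1}\lesssim T^{-1}\|c\|.
\end{equation}

\begin{proposition}\label{cgo}
With probability tending to one, there is a bounded linear map $c\mapsto w\in L^2(\R^3)^8$, defined on a closed subspace of codimension $o(T)$, such that
\[
Y=Y^0+e^{n\cdot x}|P_n|^{-1/2}w
\]
is a CGO solution. As maps of $c$,
\begin{equation}\label{west}
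w=o_*(T^{-\delta}),\qquad w_-=O_*(T^{-1+\delta}).
\end{equation}
If $a\in H^1$ and the type is electric, then also $w_+=o_*(T^{-1/2})$.
\end{proposition}
\begin{proof}
Let $K^d$ and $K^c$ be the operators on $L^2$ with forms $\Phi^d(Aw,Aw')$ and $\Phi^c(Aw,Aw')$. Define $R$ by $\langle Ry,w'\rangle=\Phi(y,Aw')$, and let $J=P_n/|P_n|$. The equation $Y=Y^0-G_n\Phi Y$ follows from
\begin{equation}\label{LS}
(J+K^d+K^c)w=-Ry^0 .
\end{equation}

We first invert the high frequency part. Let $K_\infty$ be the operator with form $\Phi^d_\infty(|P_n|^{-1/2}w,|P_n|^{-1/2}w')$, and let $\mathcal J=J+K_\infty$. On the range of $\Pi$, $\mathcal J=J$ is unitary.

On the range of $\Pi'$ we have $P_n(\xi)=|\xi|^2(1+O(1/M))$. Write
\[
(f,u,v,g)=(-\Delta)^{-1/2}w,\qquad(f',u',v',g')=(-\Delta)^{-1/2}w' .
\]
We have $|n|+|\alpha|+|\beta|\lesssim T$, and the coefficients of order zero in \eqref{Phid} are $O(T^2)$. So, up to an error of norm $O(1/M)$, the form of $\mathcal J$ is
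\begin{align*}
\int\nabla u:\nabla u'+\nabla v:\nabla v'&+\big((1+\eta)\nabla f+\eta\,\nabla\wedge v\big)\cdot\nabla f'\\
&+\big((1+\tilde\eta)\nabla g-\tilde\eta\,\nabla\wedge u\big)\cdot\nabla g' .
\end{align*}
This form is triangular, and its diagonal blocks are coercive by \eqref{ell}. Its inverse is thus bounded independently of $M$ and $T$. We fix $M$ large. Then $\|\mathcal J^{-1}\|\lesssim1$, and $\mathcal J$ preserves parity.

By Lemma \ref{loc}, $\Pi'A_0:L^2\to\cX_0$ has norm $O(1/T)$. Proposition \ref{est} therefore gives
\[
K':=K^d-K_\infty=o_*(1),\qquad K^c=O_*(T^{-1+2\delta})=o_*(1).
\]
Let $\epsilon$ in the definition of $o_*$ tend to zero slowly with $T$. With probability tending to one, we obtain an orthogonal projection $\pi$ of corank $o(T)$ such that $\|(K'+K^c)\pi\|=o(1)$. Put
\[
w=-\big(\mathcal J+(K'+K^c)\pi\big)^{-1}Ry^0,
\]
and restrict $c$ by the $o(T)$ linear conditions $\pi w=w$. Then \eqref{LS} holds, and $\|w\|\lesssim\|Ry^0\|$.

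By \eqref{inc} and Proposition \ref{est},
\[
(Ry^0)_+=o_*(T^{-\delta}),\qquad(Ry^0)_-=O_*(T^{-1+\delta}).
\]
Since $\delta<1/2$, this proves the first bound in \eqref{west}. Next, split \eqref{LS} by parity:
\[
(\mathcal J+K')w_\pm=-K^cw_\mp-(Ry^0)_\pm .
\]
Outside $o(T)$ further dimensions, $K'w_\pm$ can be absorbed. Hence
\[
w_-=O_*(T^{-1+2\delta})\,o_*(T^{-\delta})+O_*(T^{-1+\delta})=O_*(T^{-1+\delta}).
\]
In the $H^1$ case, Proposition \ref{est}(iii) gives $(Ry^0)_+=o_*(T^{-1/2})$. Also $K^cw_-=O_*(T^{-2+3\delta})=o_*(T^{-1/2})$. So $w_+=o_*(T^{-1/2})$.

It remains to make the components $\phi,\psi$ of $\cL'Y$ vanish. The first component of $\cL_0'Y^0$ is zero, and $\cL'-\cL_0'$ has compactly supported coefficients. Every compactly supported distribution $F$ equals $-G_n(\Delta+\omega^2)F$. Consequently $\phi$ is $G_n$ applied to a compactly supported distribution. By \eqref{scalar} and elliptic regularity, $\phi$ is smooth and
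\[
\phi=-G_n(q\phi),\qquad q=\beta\cdot\beta-\nabla\cdot\beta-\vartheta .
\]
Thus $e^{-n\cdot x}\phi=|P_n|^{-1/2}w_0$, where $w_0\in L^2$ lies in the kernel of $J+K_q$, and $K_q$ has the form $\int q\,Aw_0\,Aw_0'$.

Since $q/T^2\in\cN_s$, Lemma \ref{class} and \eqref{high} show that $K_q$ is $o_*(1)$ plus an operator of norm $O(M^{-2})$. We may assume that $M$ was chosen to make this last norm at most $1/2$. With probability tending to one, the kernel of $J+K_q$ then has dimension $o(T)$. The same applies to $\psi$. So $\phi=\psi=0$ imposes only $o(T)$ further linear conditions on $c$.
\end{proof}

We now evaluate $\Phi$ on these solutions. In the next statement $Y$ has data $(n,c)$, and the test field $Z$ is built from $(-n,c')$. The corresponding functions are $f$ and $f',W'$, and the errors are bilinear forms in $(c,c')$.

\begin{proposition}\label{asymp}
If $Y$ is electric and $Z=Z^m$ (upper sign), or $Y$ is magnetic and $Z=Z^e$ (lower sign), then
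\begin{equation}\label{mixed}
\Phi(Y,Z)=\mp2i\int\nabla\kappa\cdot fW'+o_*(T^{-1}).
\end{equation}
If $a\in H^1$, $Y$ is electric and $Z=Z^e$, then
\begin{equation}\label{equal}
\Phi(Y,Z)=\langle F_T,ff'\rangle+o_*(T^{-1}),
\end{equation}
where $F_T$ is independent of $(\theta,\rho)$, is supported in $\overline B$, and converges in $H^{-1}+L^1$ to
\[
\Delta a+\nabla a\cdot\nabla a-\omega^2(\gamma\mu-1).
\]
\end{proposition}
\begin{proof}
With $z=\chi e^{n\cdot x}Z$, we have $\Phi(Y,Z)=\Phi(y^0+Aw,z)$. In both cases, Proposition \ref{est}(ii) and \eqref{west} give
\[
\Phi^c(Aw,z)=O_*(T^{-1+\delta})\,o_*(T^{-\delta})=o_*(T^{-1}).
\]

For \eqref{mixed}, the $\cX_1$ norms of $z_-$ and $z_+$ are $O(\|c'\|)$ and $O(T^{-1}\|c'\|)$ respectively. Therefore the forms
\[
\Phi^d(y^0_++Aw_+,z_+),\qquad\Phi^d(y^0_-,z_-),\qquad\Phi^c(y^0_-,z_+)
\]
are $o_*(T^{-1})$, because each has an argument of size $O(T^{-1})$. Furthermore,
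\[
\Phi^d(Aw_-,z_-)=o_*(T^{-\delta})\,O_*(T^{-1+\delta})=o_*(T^{-1}).
\]
Only $\Phi^c(y^0_+,z_-)$ is left. By Proposition \ref{est}(ii), it equals its $\nabla\kappa$ term up to $o_*(T^{-1})$. That term is the one in \eqref{mixed}.

For \eqref{equal}, the sizes of $z_+$ and $z_-$ are exchanged. Now
\[
\Phi^d(y_-^0+Aw_-,z_-),\qquad\Phi^c(y_+^0,z_-),\qquad\Phi^c(y_-^0,z_+)
\]
are $o_*(T^{-1})$ for the same reason as before. By Propositions \ref{est}(iii) and \ref{cgo},
\[
\Phi^d(Aw_+,z_+)=o_*(T^{-1/2})\,o_*(T^{-1/2})=o_*(T^{-1}).
\]
The remaining term is
\[
\Phi^d(y^0_+,z_+)=\int(q_\alpha-\vartheta)ff'+\eta\,(\nabla-\alpha)f\cdot(\nabla-\alpha)f' .
\]
Since $\nabla f\cdot\nabla f'=\frac12\Delta(ff')+\omega^2ff'$, it equals $\langle F_T,ff'\rangle$ with
\[
F_T=q_\alpha-\vartheta+\tfrac12\Delta\eta+\omega^2\eta+\nabla\cdot(\eta\alpha)+\eta\,\alpha\cdot\alpha .
\]
Here $\alpha\to\nabla a$ in $L^2$, and $\eta$ is uniformly bounded and tends to zero in $H^1$. Hence $\eta\alpha\to0$ in $L^2$, and the stated limit follows.
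\end{proof}

\section{Uniqueness of the parameters}\label{sec:uniq}
Let $\mathbf t(\xi)=\theta\wedge\xi/\rho$ be the unit tangent to $\Sigma$. For compactly supported $F$, define two forms on $L^2(\varsigma)$:
\[
\cQ_F(c_1,c_2)=\langle F,\cE c_1\,\cE c_2\rangle,\qquad\cQ'_F(c_1,c_2)=\langle\nabla F,\cE c_1\,\cE(\mathbf tc_2)\rangle .
\]

\begin{lemma}\label{recover}
Let $F_T$ be independent of $(\theta,\rho)$ and supported in $\overline B$.
\begin{enumerate}
\item[(i)] If $F_T\to F$ in $H^{-1}+L^1$ and $\cQ_{F_T}=o_*(T^{-1})$, then $F=0$.
\item[(ii)] If $F_T\to F$ in $L^2$ and $\cQ'_{F_T}=o_*(T^{-1})$, then $F=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
The kernel of $\cQ_F$ is $\hat F(-\xi-\xi')$. For compactly supported $G$, formula \eqref{dens} gives $T\,\mathbb E\|\cQ_G\|_{\Sch_2}^2\lesssim\|G\|_{\dot H^{-1}}^2$. Writing $\cQ_G$ as an integral of rank one forms gives $\|\cQ_G\|_{\Sch_1}\le\|G\|_{L^1}$.

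Fix $\zeta\in C_c^\infty$. Schur's test gives $\|\cQ_\zeta\|\lesssim T^{-1}$. Also $\|\cQ_\zeta\|_{\Sch_1}\lesssim1$, and hence $\|\cQ_\zeta\|_{\Sch_2}\lesssim T^{-1/2}$. By \eqref{dens},
\begin{equation}\label{limit}
T\,\mathbb E(\cQ_{F_T},\cQ_\zeta)_{\Sch_2}\longrightarrow\frac{\log2}{4\pi^2}\int\hat F(z)\overline{\hat\zeta(z)}\,\frac{dz}{|z|^2}.
\end{equation}

We show that this limit is zero. Given $\epsilon_0>0$, for large $T$ write $F_T=F_T'+F_T''$, where $\|F_T''\|_{L^1}\le\epsilon_0$ and $\|F'_T\|_{\dot H^{-1}}\le C(\epsilon_0)$. Outside a set of probability $\epsilon$, there is an orthogonal projection $\pi$ of corank at most $\epsilon T$ with $\|\cQ_{F_T}\pi\|\le\epsilon/T$. There we have
\[
T|(\cQ_{F_T},\cQ_\zeta)_{\Sch_2}|\lesssim\epsilon+\|\cQ_{F_T}(1-\pi)\|_{\Sch_1}\lesssim\epsilon+(\epsilon T)^{1/2}\|\cQ_{F'_T}\|_{\Sch_2}+\epsilon_0 .
\]
On the exceptional set, the left side is at most a constant times $T^{1/2}\|\cQ_{F'_T}\|_{\Sch_2}+\epsilon_0$. By the Cauchy--Schwarz inequality, the limit in \eqref{limit} is $O(\epsilon+\epsilon^{1/2}C(\epsilon_0)+\epsilon_0)$. Let $\epsilon\to0$ and then $\epsilon_0\to0$. The limit therefore vanishes for every $\zeta$, and replacing $\zeta$ by $\Delta\zeta$ gives $F=0$.

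For (ii), the kernel has the extra factor $z\cdot\mathbf t(\xi')$, up to a constant of modulus one, where $z=\xi+\xi'$. We have
\[
|z\cdot\mathbf t(\xi')|^2=|z|^2\big(1-|z|^2/4\rho^2\big).
\]
Thus $T\,\mathbb E\|\cQ'_G\|_{\Sch_2}^2\lesssim\|G\|_{L^2}^2$, and $\cQ'_\zeta$ obeys the same bounds as $\cQ_\zeta$. The analogue of \eqref{limit} has limit a nonzero multiple of $\int\hat F\,\overline{\hat\zeta}$. The same argument applies, with $F_T''=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The vectors $n$ and $-n$ have the same distribution. So Propositions \ref{cgo} and \ref{asymp} apply to the first medium with $n$ and to the second medium with $-n$. If a form is small on a product of two subspaces of codimension $\epsilon T$, it is equally small after restricting only its first argument to a suitable subspace of codimension $2\epsilon T$. We may therefore add error terms coming from the two media.

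(a) Take $Y_1$ electric and $Y_2$ magnetic. By \eqref{em} and \eqref{mixed},
\[
\int\nabla\kappa_1\cdot f_1W_2-\int\nabla\kappa_2\cdot f_2W_1=o_*(T^{-1}).
\]
The field $f_2W_1-f_1W_2=\tau^{-2}n\wedge\nabla(f_1f_2)$ is divergence free. Hence we may replace $f_2W_1$ by $f_1W_2$ in the second integral. Since
\[
f_1W_2=-i(\rho/\tau)\,\cE c_1\,\cE(\mathbf tc_2),
\]
we obtain $\cQ'_{\kappa_1-\kappa_2}=o_*(T^{-1})$. As $T\to\infty$, $\kappa_1-\kappa_2$ converges in $L^2$ to $\omega(e^{a_1+b_1}-e^{a_2+b_2})$. Lemma \ref{recover}(ii) shows that this limit is zero. Squaring gives $\gamma_1\mu_1=\gamma_2\mu_2$.

(b) By symmetry we may assume that $a_1,a_2\in H^1$. Take both solutions electric. By \eqref{ee}, \eqref{equal} and Lemma \ref{recover}(i),
\[
\Delta a_1+\nabla a_1\cdot\nabla a_1-\omega^2\gamma_1\mu_1=\Delta a_2+\nabla a_2\cdot\nabla a_2-\omega^2\gamma_2\mu_2 .
\]
The terms of order zero cancel by part (a). So $d=a_1-a_2$ satisfies
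\[
\Delta d+\nabla(a_1+a_2)\cdot\nabla d=0 .
\]
The function $e^{a_1+a_2}\bar d$ is compactly supported and lies in $H^1\cap L^\infty$. By mollification and dominated convergence, it is an admissible test function. Testing gives
\[
\int e^{a_1+a_2}|\nabla d|^2\,dx=0 .
\]
Since $a_1$ and $a_2$ take values in $\mathcal K$, we have $\re e^{a_1+a_2}\ge c>0$. Hence $\nabla d=0$, and $d=0$ because it has compact support. Thus $\gamma_1=\gamma_2$, that is, $\varepsilon_1=\varepsilon_2$ and $\sigma_1=\sigma_2$. Part (a) now gives $\mu_1=\mu_2$.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AH} D.~R. Adams and L.~I. Hedberg, \emph{Function Spaces and Potential Theory}, Springer, 1996.
\bibitem{A} G. Alessandrini, Singular solutions of elliptic equations and the determination of conductivity by boundary measurements, \emph{J. Differential Equations} 84 (1990).
\bibitem{BM} H. Brezis and P. Mironescu, Gagliardo--Nirenberg inequalities and non-inequalities: the full story, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 35 (2018).
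\bibitem{B} R.~M. Brown, Recovering the conductivity at the boundary from the Dirichlet to Neumann map: a pointwise result, \emph{J. Inverse Ill-Posed Probl.} 9 (2001).
\bibitem{CLLZ} P. Caro, R.-Y. Lai, Y.-H. Lin and T. Zhou, Boundary determination of electromagnetic and Lam\'e parameters with corrupted data, arXiv:1903.03524.
\bibitem{CR} P. Caro and K.~M. Rogers, Global uniqueness for the Calder\'on problem with Lipschitz conductivities, \emph{Forum Math. Pi} 4 (2016).
\bibitem{CZ} P. Caro and T. Zhou, Global uniqueness for an IBVP for the time-harmonic Maxwell equations, \emph{Anal. PDE} 7 (2014).
\bibitem{CJLT1} L. Chen, Y. Jiang, H. Liu and L. Tao, Determining $W^{1,n}$ conductivities for Calder\'on's problem in $\R^n$, arXiv:2610.01529.
\bibitem{CJLT2} L. Chen, Y. Jiang, H. Liu and L. Tao, Revisiting the borderline between visibility and invisibility in the Calder\'on problem, arXiv:2612.17170.
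\bibitem{G} P. Grisvard, \emph{Elliptic Problems in Nonsmooth Domains}, Pitman, 1985.
\bibitem{H} B. Haberman, Uniqueness in Calder\'on's problem for conductivities with unbounded gradient, \emph{Comm. Math. Phys.} 340 (2015).
\bibitem{HT} B. Haberman and D. Tataru, Uniqueness in Calder\'on's problem with Lipschitz conductivities, \emph{Duke Math. J.} 162 (2013).
\bibitem{L} M. Liu, Boundary measurements and unique continuation for scalar H\"older conductivities, arXiv:2612.10207.
\bibitem{OPS} P. Ola, L. P\"aiv\"arinta and E. Somersalo, An inverse boundary value problem in electrodynamics, \emph{Duke Math. J.} 70 (1993).
\bibitem{OS} P. Ola and E. Somersalo, Electromagnetic inverse problems and generalized Sommerfeld potentials, \emph{SIAM J. Appl. Math.} 56 (1996).
\bibitem{OAI} OpenAI, Nonuniqueness for bounded measurable scalar conductivities in three dimensions, preprint, September 2026.
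\bibitem{PPU} L. P\"aiv\"arinta, A. Panchenko and G. Uhlmann, Complex geometrical optics solutions for Lipschitz conductivities, \emph{Rev. Mat. Iberoamericana} 19 (2003).
\bibitem{P} M. Pichler, An inverse problem for Maxwell's equations with Lipschitz parameters, arXiv:1707.03299.
\bibitem{S} B. Simon, \emph{Trace Ideals and Their Applications}, 2nd ed., American Mathematical Society, 2005.
\bibitem{SIC} E. Somersalo, D. Isaacson and M. Cheney, A linearized inverse boundary value problem for Maxwell's equations, \emph{J. Comput. Appl. Math.} 42 (1992).
\bibitem{SU} J. Sylvester and G. Uhlmann, A global uniqueness theorem for an inverse boundary value problem, \emph{Ann. of Math.} 125 (1987).
\bibitem{W} C. Weber, A local compactness theorem for Maxwell's equations, \emph{Math. Methods Appl. Sci.} 2 (1980).
\end{thebibliography}
\end{document}
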